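\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Rational moduli spaces in genus two]{Rational moduli spaces of symplectic and orthogonal bundles on curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
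Let $X$ be any smooth complex projective curve of genus $2$. We prove that the moduli space of principal $\Sp_4$-bundles on $X$ is a rational variety. The same holds for both components of the moduli space of $\SO_5$-bundles, and for the moduli spaces of topologically trivial $\SO_7$- and $\SO_9$-bundles.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Given a smooth complex projective curve $X$ of genus at least $2$ and a semisimple group $G$, write $M(G)$ for the moduli space of semistable principal $G$-bundles on $X$. It is irreducible when $G$ is simply connected. For $G=\SO_n$, $n\geq 3$, it has two components: $M^+(\SO_n)$, on which the Stiefel--Whitney class $w_2$ vanishes, and $M^-(\SO_n)$.

Kumar, Narasimhan and Ramanathan \cite{knr} proved that $M(G)$ is unirational for simply connected $G$, and it is an old problem to decide when these spaces are rational. In genus $2$, Narasimhan and Ramanan \cite{nr} found that $M(\SL_2)\simeq\PP^3$. The known general rationality theorems concern twisted versions of $M(G)$ and need a coprimality hypothesis. King and Schofield \cite{ks} treat vector bundles with fixed determinant whose rank and degree are coprime. Biswas and Hoffmann \cite{bh} treat bundles of rank $2n$ with a symplectic form taking values in a line bundle $L$, provided that $n$ and $\deg L$ are both odd. Neither theorem applies to $M(G)$ itself, and the second says nothing in rank $4$. For $M(\Sp_4)$ in genus $2$, Hitching \cite{hit} constructed a generically finite cover out of spaces of extensions. We prove the following result.\\

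\noindent
{\bf Theorem}
{\it For every smooth complex projective curve $X$ of genus $2$, the varieties
$$
M(\Sp_4),\quad M^+(\SO_5),\quad M^-(\SO_5),\quad M^+(\SO_7),\quad M^+(\SO_9)
$$
are rational.}\\

Their dimensions are $10$, $10$, $10$, $21$ and $36$. As far as we know, $\Sp_4$ is the first simply connected simple group of rank greater than $1$ for which $M(G)$ is shown to be rational on a curve of genus at least $2$. The method is special to genus $2$, and even there it does not settle the problem for all groups. For instance, we prove nothing about the rationality of $M(\SL_3)$, $M(\Sp_6)$ or $M^-(\SO_7)$.

We describe a general bundle as a modification of a trivial bundle, an idea which goes back to Tyurin \cite{tyu} and is also used in \cite{ks,bh}. Section 2 shows that in genus $2$ the bilinear form then becomes a matrix of quadratic polynomials in one variable. Section 3 contains a rationality statement for matrix solutions of a congruence. It rests on a matrix version of the classical reduction of divisors on a hyperelliptic curve in Mumford's coordinates \cite{mum,can}. The group $\Sp_4$ is dealt with in Section 4. Section 5 gives a birational model of $M^\pm(\SO_n)$ for every odd $n\geq5$, and the remaining cases of the theorem are deduced from it in Section 6.

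\section{Bundles and matrix polynomials}

\noindent
The symbol $\sim$ stands for birational equivalence. If a linear algebraic group $H$ acts on a variety $Z$ and permutes its components transitively, $Z/H$ denotes the rational quotient. By Rosenlicht's theorem its general points correspond to the general orbits. We use three standard facts.

\begin{enumerate}
\item[(A)] The stack of $G$-bundles of a given topological type is smooth and irreducible. The stable bundles form a non-empty open substack, and their isomorphism classes are the points of a dense open subset of the corresponding component of $M(G)$ (see \cite{ram,hof}). So an open condition which holds for one bundle, stable or not, holds for the general bundle of the same type.
\item[(B)] Suppose that a dense invariant open subset of $Z$ parametrizes a family of $G$-bundles which includes the general bundle of some type, and that two members are isomorphic exactly when they lie in the same $H$-orbit. Then the corresponding component of $M(G)$ is birational to $Z/H$. Indeed, the classifying map induces a generically bijective rational map, and the characteristic is $0$.
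\item[(C)] (No-name lemma, \cite{bk,cgr}.) If $H$ acts generically freely on $Z$, then any $H$-linearized vector bundle on $Z$ has a basis of invariant sections over a dense invariant open subset. In particular the quotient by $H$ of its total space, of its projectivization or of its flag bundle is birational to the product of $Z/H$ with an affine space.
\end{enumerate}

From now on $X$ has genus $2$, with equation $y^2=f(x)$, where $\deg f=6$. Let $\iota$ be the hyperelliptic involution. We identify the canonical bundle $K$ with $x^*\cO_{\PP^1}(\infty)$. The property of genus $2$ that we need is that $H^0(K^2)$ consists of the polynomials in $x$ of degree at most $2$.

Let $F$ be a vector bundle of rank $r$ with a non-degenerate symmetric or skew-symmetric form $F\otimes F\ra K^2$. Then $\deg F=2r$ and $\chi(F)=r$. Put $W=H^0(F)$. We call $F$ {\it good} if $\dim W=r$ and the determinant of the evaluation map $W\otimes\cO\ra F$ vanishes on a reduced divisor $D$ not meeting $x^{-1}(\infty)$. This is an open condition.

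Suppose $F$ is good. Restricting the form to $W$ gives a bilinear form $Q(x)$ on $W$ whose entries are polynomials of degree at most $2$. As a section of $K^{2r}$, its determinant has divisor $2D$. Hence $D$ is $\iota$-invariant and
\begin{equation}\label{eq:deg}
\deg\det Q=2r.
\end{equation}
For $a\in\CC$ write $N_a=\ker Q(a)\subset W$. The kernel of the evaluation map at $P\in D$ is a line $l_P\subset N_{x(P)}$. The bundle is recovered as
\begin{equation}\label{eq:mod}
F=W\otimes\cO+\sum_{P\in D}l_P\otimes\cO(P)\ \subset\ W\otimes\cO(D),
\end{equation}
with the form given by $Q$. Thus two good bundles are isometric if and only if their data $(W,Q,D,(l_P))$ are isomorphic.

\begin{lemma}\label{lem:h0}
Let $W$ be a vector space of dimension $r$ and $Q$ a form on $W$ with entries of degree at most $2$ satisfying \eqref{eq:deg}. Let $D$ be a reduced $\iota$-invariant divisor not meeting $x^{-1}(\infty)$, choose lines $l_P\subset N_{x(P)}$ for $P\in D$, and define $F$ by \eqref{eq:mod}. Then $H^0(F)=W$ if and only if $l_P\neq l_{\iota P}$ whenever $P\neq\iota P$.
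\end{lemma}

\begin{proof}
We have $H^0(F)=W$ if and only if the coboundary map
$$
\bigoplus_{P\in D} l_P\ra W\otimes H^1(\cO)=W\otimes H^0(K)^*
$$
is injective. Use the basis $dx/y$, $x\,dx/y$ of $H^0(K)$. Up to a non-zero factor on each summand, the map sends $w\in l_P$ to $(w,x(P)w)\in W\oplus W$. So the condition is necessary.

For the converse it is enough to show that vectors $w_a\in N_a$ with $\sum w_a=\sum aw_a=0$ are all zero. The function $w(x)=\sum w_a/(x-a)$ is $O(x^{-3})$ at infinity. Then $Q(x)w(x)$ has no finite poles and vanishes at infinity, so it is zero. Hence $w(x)=0$.
\end{proof}

\section{Reduction of the degree}

\noindent
Let $\fa$ be $\fsl_2$ or $\fgl_2$, with $\PGL_2$ acting by conjugation. For $k\geq2$ let $S_k(\fa)$ be the variety of pairs $(u,v)$, where $u\in\CC[x]$ is monic of degree $k$, has simple roots and is prime to $f$, and $v\in\fa[x]$ satisfies
\begin{equation}\label{eq:cong}
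\deg v<k,\qquad f+\det v\equiv0\pmod u.
\end{equation}

Let $\Pi_k$ be the group of signed permutations of $k$ letters. It acts generically freely on $X^k$, with sign changes acting by $\iota$, and $X^k/\Pi_k=\PP^k$. Put
$$
\Sigma(\fa)=\{\sigma\in\fa\;|\;\det\sigma=-1\},
$$
and let $\Pi_k$ act on $\Sigma(\fa)^k$ by signed permutations. The polynomial $v$ is determined by its values at the roots of $u$, and these can be written as $v(x(P_i))=y(P_i)\sigma_i$ with $P_i\in X$ and $\sigma_i\in\Sigma(\fa)$. So $S_k(\fa)$ is irreducible and
\begin{equation}\label{eq:sym}
S_k(\fa)\sim(X^k\times\Sigma(\fa)^k)/\Pi_k,
\end{equation}
equivariantly for $\PGL_2$.

\begin{lemma}\label{lem:red}
For $k\geq4$ there is a $\PGL_2$-equivariant birational equivalence $S_k(\fa)\sim S_{k-2}(\fa)\times\fa^2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the variety of triples $(u,u',v)$ with the following properties: $u$ and $u'$ are monic of degrees $k$ and $k-2$, the product $uu'$ has simple roots and is prime to $f$, the polynomial $v\in\fa[x]$ has degree less than $k$, and $f+\det v$ is a non-zero constant multiple of $uu'$.

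This variety is not empty. Indeed, take any such $u$ and $u'$. Since $2k-2\geq6$, we can write $f-uu'=\alpha\beta$ with $\deg\alpha,\deg\beta\leq k-1$, and then $v=\left(\begin{smallmatrix}0&\alpha\\ \beta&0\end{smallmatrix}\right)$ has $f+\det v=uu'$.

Whenever $\deg v<k$, the polynomial $f+\det v$ has degree at most $2k-2$. So forgetting $u'$ identifies $\Omega$ with an open subset of $S_k(\fa)$. On the other hand, write $v=v'+u'e$ with $\deg v'<k-2$ and $\deg e\leq1$. As $\det v\equiv\det v'$ modulo $u'$, the map $(u,u',v)\mapsto((u',v'),e)$ identifies $\Omega$ with an open subset of $S_{k-2}(\fa)\times\fa^2$. Both maps are equivariant and both targets are irreducible.
\end{proof}

\begin{proposition}\label{prop:S}
For even $k\geq2$, the group $\PGL_2$ acts generically freely on $S_k(\fa)$ and the quotient is rational.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:red} and (C) we may assume that $k=2$. Write $v=\tau+v_0+xv_1$, where $v_0,v_1\in\fsl_2$ and $\tau$ is a scalar polynomial of degree at most $1$, which is zero if $\fa=\fsl_2$. Let $\bar f$ be the remainder of $f$ on division by $u$. Condition \eqref{eq:cong} says that
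\begin{equation}\label{eq:gram}
\det(v_0+xv_1)=cu-\bar f-\tau^2
\end{equation}
for a constant $c$. The coefficients of $u$ and $\tau$, together with $c$, define an invariant map from $S_2(\fa)$ to an affine space.

At a general point of this affine space the right hand side of \eqref{eq:gram} has non-zero discriminant. The fibre is then the set of isometric embeddings of a fixed non-degenerate quadratic plane into $(\fsl_2,\det)$. By Witt's theorem, $\PGL_2=\SO(\fsl_2)$ acts simply transitively on it.
\end{proof}

\section{The case $G=\Sp_4$}

\noindent
Tensoring by $K$, we regard an $\Sp_4$-bundle as a bundle $F$ of rank $4$ with a non-degenerate skew-symmetric form taking values in $K^2$. Fix a vector space $W$ of dimension $4$.

\begin{lemma}\label{lem:sp}
The isometry classes of good bundles $F$ correspond to the $\GL(W)$-orbits of the following data:\\
{\em (a)} a skew-symmetric form $Q$ on $W$ with entries of degree at most $2$, whose Pfaffian has four distinct roots, none of them a root of $f$;\\
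{\em (b)} for each root $a$, two distinct lines $l_P$, $l_{\iota P}$ in the plane $N_a$, indexed by the two points of $X$ above $a$.
\end{lemma}

\begin{proof}
At a simple root $a$ of $\Pf Q$ the form $Q(a)$ is degenerate and non-zero, so $N_a$ is indeed a plane. If $F$ is good, the divisor of $\Pf Q$ on $X$ is the reduced divisor $D$. This gives (a), and Lemma \ref{lem:h0} gives (b).

Conversely, given such data, define $F$ by \eqref{eq:mod}. Let $P$ lie above a root $a$ and choose a basis $e_1,\dots,e_4$ of $W$ with $e_1\in l_P$. Then $e_1/(x-a),e_2,e_3,e_4$ is a basis of $F$ near $P$. In this basis $Q$ is regular at $P$ and its Pfaffian is a unit. At all other points, including those at infinity, $Q$ is already non-degenerate on $W\otimes\cO$. So $F$ is symplectic, and it is good by Lemma \ref{lem:h0}.
\end{proof}

\begin{proposition}\label{prop:sp}
We have $M(\Sp_4)\sim\bA^1\times(S_4(\fsl_2)/\PGL_2)$. In particular, $M(\Sp_4)$ is rational.
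\end{proposition}

\begin{proof}
The point is that the four projective lines $\PP(N_a)$ can be identified with each other in a canonical way.

Write $W=U'\otimes U$ with $\dim U'=\dim U=2$, and fix $0\neq\epsilon\in\Lambda^2U^*$. The Pfaffian is a non-degenerate quadratic form on $\Lambda^2W^*$. Its restriction to the subspace $A=S^2U'^*\otimes\epsilon$ is a non-zero multiple of the determinant, so it is non-degenerate as well. Since $\SL(W)$ maps onto $\SO(\Lambda^2W^*)$, Witt's theorem shows that every non-degenerate subspace of dimension $3$ is a translate of $A$.

It is an open condition on a good bundle that the three coefficients of $Q$ span such a subspace. The condition holds exactly when $Q$ is equivalent to a form
\begin{equation}\label{eq:tensor}
Q=s(x)\otimes\epsilon,\qquad s(x)=s_0+s_1x+s_2x^2,
\end{equation}
where $s_0,s_1,s_2$ is a basis of $S^2U'^*$. To such a basis we attach the smooth conic with equation
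$$
C(\xi_0,\xi_1,\xi_2)=\det(\xi_0s_0+\xi_1s_1+\xi_2s_2).
$$
The group $\GL(U')$ maps onto the group $\CC^*\times\SO_3$ of all similitudes of $(S^2U'^*,\det)$. Hence the $\GL(U')$-orbits of bases correspond bijectively to smooth conics. The equation of a general conic can be scaled in a unique way so that $u(x)=C(1,x,x^2)$ is monic of degree $4$. The equations with a given $u$ differ by multiples of $\xi_0\xi_2-\xi_1^2$. So $u$ and the coefficient $t$ of $\xi_0\xi_2$ are birational coordinates on the space of conics. Note that $\Pf Q$ is proportional to $u$. In particular a general form \eqref{eq:tensor} satisfies Lemma \ref{lem:sp} (a), and by (A) the general $\Sp_4$-bundle comes from such a form.

Suppose $g\in\GL(W)$ takes one form \eqref{eq:tensor} to another. Then $g$ preserves $A$. It therefore permutes the planes $e\otimes U$, $0\neq e\in U'$, which are the kernels of the non-zero degenerate elements of $A$. After composition with an element of $\GL(U')$ it preserves three of these planes, and so comes from $\GL(U)$. Thus $g=g'\otimes g''$ with $g'\in\GL(U')$ and $g''\in\GL(U)$.

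For a root $a$ of $u$ we have $N_a=\ker s(a)\otimes U$. Hence $l_P=\ker s(a)\otimes m_P$ for a line $m_P\subset U$. Let $v(a)\in\fsl(U)$ have eigenvalue $y(P)$ on $m_P$ and $-y(P)$ on $m_{\iota P}$. Giving the two distinct lines is the same as giving an element $v(a)$ of $\fsl(U)$ of determinant $-f(a)$. By interpolation, the data of Lemma \ref{lem:sp} (b) are thus equivalent to a polynomial $v$ with $(u,v)\in S_4(\fsl(U))$.

We have shown that the pairs $(s,v)$ parametrize a family containing the general $\Sp_4$-bundle, and that the isomorphism classes in it are the orbits of $\GL(U')\times\PGL(U)$. Here the first factor acts only on $s$ and the second only on $v$. Dividing by the first factor replaces $(s,v)$ by $(t,(u,v))\in\bA^1\times S_4(\fsl_2)$. The assertions now follow from (B) and Proposition \ref{prop:S}.
\end{proof}

\section{Orthogonal bundles and isotropic subspaces}

\noindent
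Let $n\geq5$ be odd. To study $M=M^+(\SO_n)$ we take $m=3$, and to study $M=M^-(\SO_n)$ we take $m=2$. In either case put $k=n-m$. Choose $2m$ distinct roots $\lambda_1,\dots,\lambda_{2m}$ of $f$, with corresponding Weierstrass points $p_1,\dots,p_{2m}$, and set
$$
h=\prod_j(x-\lambda_j),\qquad \eta=\cO(p_1+\dots+p_{2m})\otimes K^{-m}.
$$
Then $\eta^2\simeq\cO$, and $\eta\simeq\cO$ if $m=3$. Since $n$ is odd, the assignment $E\mapsto F=E\otimes K\otimes\eta$ identifies isomorphism classes of $\SO_n$-bundles with isometry classes of bundles $F$ of rank $n$ and determinant $K^n\otimes\eta$ carrying a non-degenerate symmetric form with values in $K^2$.

Let $V=\CC^{2k}$ with the quadratic form $q=\sum_{i=1}^k a_ib_i$. The torus $T=(\CC^*)^k$ acts on $V$ by $(a_i,b_i)\mapsto(t_ia_i,t_i^{-1}b_i)$. The group $\Pi_k$ acts by permuting the pairs $(a_i,b_i)$, the $i$-th sign change exchanging $a_i$ and $b_i$. Put
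$$
\Gamma=T\rtimes\Pi_k,
$$
and let $\Gamma$ act on $X^k$ through $\Pi_k$. Give $\CC^{2m}$ the form $\sum c_j^2$, preserved by the group $\{\pm1\}^{2m}$ of sign changes. Let $\OG$ be the variety of $n$-dimensional isotropic subspaces of the $2n$-dimensional space $\CC^{2m}\oplus V$. Its two components are exchanged by changing one sign.

\begin{proposition}\label{prop:model}
We have $M\sim(X^k\times\OG)/(\{\pm1\}^{2m}\times\Gamma)$.
\end{proposition}

\begin{proof}
We first record a local computation. Let $Q(x)$ be a symmetric polynomial form on $W$, and let $a\in\CC$. Near $a$ we can split off a non-degenerate orthogonal summand, leaving a form
$$
(x-a)\,Q'(a)|_{N_a}+O((x-a)^2)
$$
on $N_a$. So $\det Q$ vanishes at $a$ to order at least $\dim N_a$, with equality if and only if $Q'(a)|_{N_a}$ is non-degenerate. In that case $Q^{-1}$ has at most a simple pole at $a$, and its residue $R_a\in S^2N_a\subset S^2W$ is the inverse of $Q'(a)|_{N_a}$.

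Now let $F$ be a good orthogonal bundle of rank $n$ such that the Weierstrass points in $D$ are exactly $p_1,\dots,p_{2m}$. Write
$$
D=\sum_j p_j+\sum_{i=1}^k(P_i+\iota P_i),\qquad x_i=x(P_i),\qquad u=\prod_i(x-x_i).
$$
Then $\det Q$ is proportional to $hu^2$. It follows that $N_{\lambda_j}=l_{p_j}$ and, by Lemma \ref{lem:h0}, that $N_{x_i}=l_{P_i}\oplus l_{\iota P_i}$. So we are in the case of equality at every root. Since the form is regular on $F$, both $l_{P_i}$ and $l_{\iota P_i}$ are isotropic for $Q'(x_i)$. Hence
$$
R_{\lambda_j}=c_j^2,\qquad R_{x_i}=a_ib_i,
$$
where $c_j$, $a_i$, $b_i$ are vectors in $W$ spanning $l_{p_j}$, $l_{P_i}$, $l_{\iota P_i}$. By \eqref{eq:deg}, $x^2Q^{-1}$ has a finite non-degenerate limit at infinity. Therefore
\begin{equation}\label{eq:pf}
Q^{-1}=\sum_j\frac{c_j^2}{x-\lambda_j}+\sum_i\frac{a_ib_i}{x-x_i},
\end{equation}
and
\begin{equation}\label{eq:iso}
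\sum_j c_j^2+\sum_i a_ib_i=0,\qquad
\det\Big(\sum_j\lambda_jc_j^2+\sum_i x_ia_ib_i\Big)\neq0.
\end{equation}
Regard the $2n$ vectors $c_j,a_i,b_i$ as linear forms on $W^*$. By \eqref{eq:iso} they embed $W^*$ in $\CC^{2m}\oplus V$ as an isotropic subspace $\Lambda$. We have chosen the signs of the $c_j$, the factorizations $a_ib_i$, and the ordered points $P_i$. So $F$ determines one orbit of $\{\pm1\}^{2m}\times\Gamma$ in $X^k\times\OG$. This orbit lies in the invariant open set $Z$ where the $x_i$ are finite, distinct and not roots of $f$, and where the inequality in \eqref{eq:iso} holds on $\Lambda$.

Conversely, take a point of $Z$. Put $W=\Lambda^*$ and let $R(x)$ be the right hand side of \eqref{eq:pf}. At each finite point, a minor of $R$ has a pole of order at most the rank of the residue of $R$. So every minor becomes a polynomial on multiplication by $hu^2$. By \eqref{eq:iso}, $x^2R$ has a finite non-degenerate limit at infinity, and $\deg hu^2=2n$. Hence $hu^2\det R$ is a non-zero constant. It follows that the residues of $R$ have ranks exactly $1$ at $\lambda_j$ and $2$ at $x_i$, and that $Q=R^{-1}$ is a polynomial of degree $2$ with $\det Q$ proportional to $hu^2$. The image of the residue of $R$ at a root $a$ lies in $N_a$, so we are again in the case of equality above. Thus $c_j$ spans $N_{\lambda_j}$, and $a_i$, $b_i$ span the two isotropic lines of $Q'(x_i)|_{N_{x_i}}$.

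Use these lines to define $F$ by \eqref{eq:mod}. If $P\in D$, if $e$ spans $l_P$ and if $z$ is a local parameter at $P$, then $Q(e,\cdot)=O(z)$ and $Q(e,e)=O(z^2)$. At a Weierstrass point this holds because $x-\lambda_j$ has a double zero. So $Q$ is regular on $F$. It is non-degenerate because $\det Q$ has divisor $2D$. By Lemma \ref{lem:h0} the bundle $F$ is good, and $\det F=\cO(D)\simeq K^n\otimes\eta$. The two constructions are mutually inverse. So $Z$ parametrizes a family of $\SO_n$-bundles in which the isomorphism classes are the orbits.

The set $Z$ is not empty. Indeed, as $k\geq2$, a polynomial $hu^2$ as above is a product of $n$ quadratic polynomials each having distinct roots. The diagonal form $Q$ with these entries has an inverse of the shape \eqref{eq:pf} satisfying \eqref{eq:iso}.

To find the type of $E=F\otimes K^{-1}\otimes\eta$ we use the formula
$$
w_2(E)\equiv h^0(E\otimes\kappa)+n\,h^0(\kappa)\pmod 2,
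$$
valid for every theta characteristic $\kappa$ (see \cite{ser,bea}). Take $\kappa=K\otimes\eta(-p_1)$. Then $H^0(E\otimes\kappa)=H^0(F(-p_1))=l_{p_1}$ has dimension $1$. If $m=3$, then $\kappa=\cO(p_1)$, so $w_2(E)=0$. If $m=2$, then $\kappa=\cO(p_2+p_3-p_4)$ has no sections, so $w_2(E)\neq0$. In both cases the bundles have the type corresponding to $M$.

Finally, in any family of good bundles the divisors $D$ form a finite \'etale cover of the base. The fixed locus of $\iota$ on this cover is open and closed, so the set of Weierstrass points in $D$ is locally constant. By (A), the general bundle in $M$ occurs in our family, and (B) completes the proof.
\end{proof}

Suppose that $s=n-2m$ is positive. Let $\OG_s(V)$ be the variety of $s$-dimensional isotropic subspaces of $V$. It is irreducible, since $s<k$. Put
$$
Y_{k,s}=(X^k\times\OG_s(V))/\Gamma.
$$

\begin{lemma}\label{lem:flag}
If the stabilizer in $T$ of a general point of $\OG_s(V)$ is $\{\pm1\}$, then
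$M\sim Y_{k,s}\times\bA^{m(2m-1)}$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\in\OG$ projects onto $\CC^{2m}$. Then $I=\Lambda\cap V$ has dimension $s$, and $\Lambda/I$ is the graph of an isomorphism $\CC^{2m}\ra I^\perp/I$ which changes the sign of the quadratic form. Conversely, any $I\in\OG_s(V)$ and any such isomorphism arise in this way. So this describes a dense open subset of $\OG$.

Up to $\{\pm1\}^{2m}$, the isomorphism is the same thing as an ordered decomposition of $I^\perp/I$ into mutually orthogonal lines. By orthogonalization, this is the same as a general complete flag in $I^\perp/I$. Hence $\OG/\{\pm1\}^{2m}$ is $\Gamma$-equivariantly birational to the flag bundle of the vector bundle with fibres $(I^\perp/I)\otimes\det I$ over $\OG_s(V)$. As $s$ is odd, the element $-1\in T$ acts trivially on this vector bundle. By hypothesis $\Gamma/\{\pm1\}$ acts generically freely on $X^k\times\OG_s(V)$. Now apply Proposition \ref{prop:model} and (C).
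\end{proof}

\section{Proof of the Theorem for $G=\SO_n$}

\noindent
For $M^-(\SO_5)$, $M^+(\SO_7)$ and $M^+(\SO_9)$ the pair $(k,s)$ is $(3,1)$, $(4,1)$ and $(6,3)$ respectively. We begin by studying $Y_{k,s}$ in these cases.

\begin{lemma}\label{lem:s1}
For $k\geq3$, a general point of $\OG_1(V)$ has stabilizer $\{\pm1\}$ in $T$, and $Y_{k,1}$ is rational.
\end{lemma}

\begin{proof}
Consider the open subset of the quadric $\OG_1(V)$ where no coordinate vanishes. All stabilizers there are $\{\pm1\}$, and the $T$-orbits are the fibres of the map to $\PP^{k-1}$ given by $(a_1b_1:\dots:a_kb_k)$. The image is dense in the hyperplane on which the coordinates sum to zero. So $Y_{k,1}\sim(X^k\times\PP^{k-2})/\Pi_k$, where $\Pi_k$ acts on $\PP^{k-2}$ through a linear representation. By (C) this is birational to $\PP^k\times\PP^{k-2}$.
\end{proof}

\begin{lemma}\label{lem:s3}
For $k=6$, a general point of $\OG_3(V)$ has stabilizer $\{\pm1\}$ in $T$, and $Y_{6,3}\times\bA^{12}$ is rational.
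\end{lemma}

\begin{proof}
Consider the irreducible threefold
$$
\Phi=\{([a],[b])\in\PP(\fsl_2)\times\PP(\fsl_2)\;|\;\tr(ab)=0\}.
$$
The group $\Pi_6\times\PGL_2$ acts on $\Phi^6$, the $i$-th sign change exchanging $[a_i]$ and $[b_i]$. We claim that
\begin{equation}\label{eq:phi}
\Phi^6/\PGL_2\sim\OG_3(V)/T,
\end{equation}
equivariantly for $\Pi_6$.

For $([a],[b])\in\Phi$, the symmetric product $a\cdot b$ lies in the kernel of the linear form $S^2\fsl_2\ra\CC$ defined by the trace. This kernel is an irreducible representation of $\PGL_2$ of dimension $5$, so the products span it. At a general point of $\Phi^6$, any five of the six products $a_i\cdot b_i$ therefore form a basis of the kernel. Hence there is a unique linear relation between the six, and all its coefficients are non-zero. Choose the representatives so that $\sum a_i\cdot b_i=0$. Then the $a_i$ and $b_i$ embed $\fsl_2^*$ in $V$ as an isotropic subspace $I$, which is well defined up to $T$. This gives an equivariant rational map from the left hand side of \eqref{eq:phi} to the right hand side.

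The $T$-orbit of $I$ determines the twelve points $[a_i]$, $[b_i]$ of the plane $\PP(I^*)$. It also determines the hyperplane of $S^2I^*$ spanned by the $a_i\cdot b_i$, and so the trace form up to a scalar. Since $\PGL_2$ is the full group of projective transformations preserving the corresponding conic, the map is generically injective. An element $t\in T$ fixing $I$ induces an automorphism of $I^*$ having the $a_i$ and $b_i$ as eigenvectors, with eigenvalues $t_i$ and $t_i^{-1}$. The $[a_i]$ are six general points of a plane, so this automorphism is scalar and $t=\pm1$. Consequently the general $T$-orbit has dimension $6$, and
$$
\dim(\OG_3(V)/T)=21-6=18-3=\dim(\Phi^6/\PGL_2).
$$
So the map is dominant. This proves \eqref{eq:phi} and the statement about stabilizers. In particular
\begin{equation}\label{eq:y63}
Y_{6,3}\sim(X^6\times\Phi^6)/(\Pi_6\times\PGL_2).
\end{equation}

Now let
$$
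\widehat\Phi=\{(a,b)\in\fsl_2\times\fsl_2\;|\;\tr(ab)=0\}.
$$
It is birational to the total space of $\cO(-1,0)\oplus\cO(0,-1)$ over $\Phi$. It is also birational to a second vector bundle of rank $2$. Put $z=a+b$ and $z'=a-b$. The equation of $\widehat\Phi$ becomes $\det z=\det z'$. So at a general point
$$
\sigma=\sqrt{-1}\,z'z^{-1}
$$
is a non-scalar element of $\Sigma(\fgl_2)$, and $\tr(\sigma z)=0$. Conversely, $(\sigma,z)$ determines $z'$. Thus $\widehat\Phi$ is birational to the vector bundle over the non-scalar locus of $\Sigma(\fgl_2)$ whose fibre at $\sigma$ is the plane $\{z\in\fsl_2\;|\;\tr(\sigma z)=0\}$. Both descriptions are $\PGL_2$-equivariant, and the exchange of $a$ and $b$ becomes $(\sigma,z)\mapsto(-\sigma,z)$.

The group $\Pi_6\times\PGL_2$ acts generically freely on $X^6\times\Phi^6$, and also on $X^6\times\Sigma(\fgl_2)^6$ by Proposition \ref{prop:S}. Applying (C) to both vector bundles and using \eqref{eq:y63} and \eqref{eq:sym}, we obtain
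$$
Y_{6,3}\times\bA^{12}\sim(X^6\times\widehat\Phi^6)/(\Pi_6\times\PGL_2)\sim(S_6(\fgl_2)/\PGL_2)\times\bA^{12}.
$$
The last variety is rational by Proposition \ref{prop:S}.
\end{proof}

{\it Proof of the Theorem}. The case of $M(\Sp_4)$ is Proposition \ref{prop:sp}. By Lemmas \ref{lem:flag}, \ref{lem:s1} and \ref{lem:s3},
\begin{gather*}
M^-(\SO_5)\sim Y_{3,1}\times\bA^6,\qquad M^+(\SO_7)\sim Y_{4,1}\times\bA^{15},\\
M^+(\SO_9)\sim Y_{6,3}\times\bA^{15},
\end{gather*}
and all three varieties are rational.

There remains $M^+(\SO_5)$, for which $m=3$, $k=2$ and $\dim V=4$. For $\Lambda\in\OG$, let $\Lambda'$ be its intersection with the hyperplane $c_6=0$. This is a maximal isotropic subspace of $\CC^5\oplus V$. Each such subspace comes from exactly two points of $\OG$, and they are exchanged by changing the sign of $c_6$. A general $\Lambda'$ is the graph of a linear map $V\ra\CC^5$, that is, of linear forms $c_1,\dots,c_5\in V^*$ with
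$$
c_1^2+\dots+c_4^2=-q-c_5^2.
$$
For general $c_5$ the right hand side is non-degenerate. The choice of $c_1,\dots,c_4$ up to signs is then equivalent to that of a general complete flag in $V$. So Proposition \ref{prop:model} gives
$$
M^+(\SO_5)\sim(B\times\mathrm{Fl}(V))/\Gamma,\qquad B=X^2\times((V^*\setminus\{0\})/\{\pm1\}),
$$
where $\mathrm{Fl}(V)$ is the variety of complete flags in $V$.

The group $\Gamma/\{\pm1\}$ acts generically freely on $B$. Moreover $B\times\mathrm{Fl}(V)$ is the flag bundle of the vector bundle with fibres $V\otimes\CC c_5$, on which $-1\in T$ acts trivially. By (C) we get $M^+(\SO_5)\sim(B/\Gamma)\times\bA^6$. Write $c_5=\sum_{i=1}^2(\alpha_ia_i+\beta_ib_i)$. The functions $\alpha_1\beta_1$ and $\alpha_2\beta_2$ are coordinates on $V^*/T$, and $\Pi_2$ permutes them. A last application of (C) gives
$$
B/\Gamma\sim(X^2\times\CC^2)/\Pi_2\sim\PP^2\times\bA^2.
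$$
Hence $M^+(\SO_5)$ is rational. \hfill$\square$

\end{document}
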